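\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\widehat A}
\newcommand{\B}{\widehat B}

\title{Atsuji spaces are Lebesgue:\\ a short proof in $\mathsf{RCA}_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giusto and Marcone proved in \ACA\ that every Atsuji complete separable
metric space is Lebesgue, and left open whether a weaker system suffices.
We give a short direct proof in \RCA: an open covering determines a
continuous map into the unit sphere of $c_0$, and the uniform continuity
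of this one map yields a Lebesgue number. We also prove in \RCA\ that
functions into $[0,1]$ suffice and that perfect Atsuji spaces are
Heine-Borel compact, which settles their other open question. Their
equivalences with \WKL\ and \ACA\ are then recovered by brief arguments.
\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics measures a theorem by the set existence axioms that
its proof requires. We refer to Simpson's book \cite{Si} for the subject
and for the three systems that occur here: the base theory \RCA, its
extension \WKL\ by weak K\"onig's lemma, and the stronger system \ACA\ of
arithmetical comprehension.

A metric space is called Lebesgue when all its open coverings have
Lebesgue numbers, and Atsuji when continuity of a function on it implies
uniform continuity. Classically the two properties coincide; see
\cite{MP,At,Be}. Giusto and Marcone \cite{GM} investigated them in second
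order arithmetic. The following theorem contains the results they announce
as their main ones.

\begin{theorem}\label{main}
For complete separable metric spaces:
\begin{enumerate}
\item[(a)] \RCA\ proves that a space is Atsuji if and only if it is
Lebesgue.
\item[(b)] Over \RCA, the Lebesgue property of all compact spaces is
equivalent to \WKL.
\item[(c)] Over \WKL, the compactness of all perfect Lebesgue spaces is
equivalent to \ACA, and so is the compactness of all perfect Atsuji spaces.
\end{enumerate}
\end{theorem}

The central implication, from Atsuji to Lebesgue, is obtained in
\cite[Theorem 6.7]{GM} only in \ACA. The same is true of the Heine-Borel
compactness of perfect Atsuji spaces \cite[Remark 4.4]{GM}. In both cases
the authors leave the need for \ACA\ open, and we know of no later proof
in a weaker system. Here both are proved in \RCA, which gives the
following picture; the dashed arrows are for perfect spaces only.
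\[
\text{compact}
\ \overset{\WKL}{\underset{\ACA}{\substack{\longrightarrow\\ \dashleftarrow}}}\
\text{Heine-Borel compact}
\ \overset{\RCA}{\underset{\RCA}{\substack{\longrightarrow\\ \dashleftarrow}}}\
\text{Lebesgue}
\ \overset{\RCA}{\longleftrightarrow}\
\text{Atsuji}
\]

The proof of the central implication in \cite{GM} is by contraposition. It
introduces two kinds of witness to the failure of a Lebesgue number, and
refines the covering to pass from one kind to the other. It then selects a
sequence of witnesses by arithmetical comprehension, rules out cluster
points, and thins the sequence. Finally it applies a theorem of Brown on
separably closed sets, followed by Urysohn's lemma. Our proof of theorem
\ref{AL} has none of these steps. We write down a bump function for each
ball of the covering, divide by the largest of them, and look at one
coordinate of the resulting map.

The ingredients have precedents. Studying a covering through a map built
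from a partition of unity is a classical device in the theory of uniform
spaces (see \cite{Is}), and we claim no novelty for it as general
topology. The maximum of finitely many bump functions appears in
\cite[Lemma 5.1]{GM}. For infinite coverings, weighted sums of such
functions are used by Simpson \cite[\S II.7]{Si} and, on $[0,1]$, by
Barrett, Downey and Greenberg \cite[\S4]{BDG}; the function of the latter
authors is the closest relative of our gauge. The point of the present
paper is that a truncated maximum, used as a normalizing factor, gives the
Lebesgue number at once and is available in \RCA.

Section \ref{coding} fixes the coding and section \ref{gauge} defines the
gauge. Part (a) is proved in section \ref{atsleb}. Section \ref{HB} treats
functions into $[0,1]$ and perfect spaces, and section \ref{comp} deduces
(b) and (c). No result of \cite{GM} is assumed. We do not revisit its
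supplementary results, on the distance from a closed set and on the need
for \WKL\ as base theory in (c). A system named in the heading of a
statement is the one in which we work.

\section{Coding spaces, coverings and functions}\label{coding}

As usual, a complete separable metric space $\A$ (from now on, a
\emph{space}) is coded by a nonempty set $A\subseteq\N$ with a
pseudometric $d$. Its points are the rapidly converging Cauchy sequences
from $A$, and points at distance $0$ are regarded as equal. An open set is
coded by an enumeration of balls $B(a,r)$ with $a\in A$ and $r\in\Q^+$, and
a closed set by its complement. An \emph{open covering} is a sequence of
open sets whose union contains every point.

A continuous function $f:\A\to\B$ is coded by a $\Sigma^0_1$ relation
$(a,r)\Phi(b,s)$ between $A\times\Q^+$ and $B\times\Q^+$ such that:
\begin{enumerate}
\item[(C1)] if $(a,r)\Phi(b,s)$ and $(a,r)\Phi(b',s')$, then
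$d(b,b')<s+s'$;
\item[(C2)] if $(a,r)\Phi(b,s)$ and $d(b,b')+s\le s'$, then
$(a,r)\Phi(b',s')$;
\item[(C3)] if $(a,r)\Phi(b,s)$ and $d(a,a')+r'\le r$, then
$(a',r')\Phi(b,s)$;
\item[(C4)] for all $x\in\A$ and $q\in\Q^+$ there are $a,r,b,s$ with
$(a,r)\Phi(b,s)$, $d(x,a)<r$ and $s<q$.
\end{enumerate}
The value $f(x)$ is the unique point with $d(f(x),b)\le s$ whenever
$(a,r)\Phi(b,s)$ and $d(x,a)<r$.

\begin{definition}[\RCA]
Following \cite{GM}, we say that $\A$ is
\begin{itemize}
\item \emph{Lebesgue} if each open covering has a \emph{Lebesgue number},
that is, a $\delta>0$ such that every ball $B(x,\delta)$ lies in a member
of the covering;
\item \emph{Atsuji} if each continuous function from $\A$ to any space is
uniformly continuous, in the $\varepsilon$-$\delta$ sense with no modulus
required;
\item \emph{Heine-Borel compact} if each open covering has a finite
subcovering;
\item \emph{compact} if there is a sequence
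$\langle\langle x_{k,j}:j<i_k\rangle:k\in\N\rangle$ of finite sequences of
points such that $\forall x\,\forall k\,\exists j<i_k\
d(x,x_{k,j})<2^{-k}$;
\item \emph{perfect} if no ball $B(x,r)$ with $r>0$ equals $\{x\}$.
\end{itemize}
\end{definition}

We use freely the following features of \RCA\ \cite[\S II.3]{Si}: primitive
recursion, bounded $\Sigma^0_1$ comprehension, closure of $\Sigma^0_1$ under
bounded quantifiers, and the search for numerical witnesses to
$\Sigma^0_1$ formulas. We also quote four textbook facts, which are needed
only in sections \ref{HB} and \ref{comp}.

\begin{theorem}[\RCA]\label{facts}
\leavevmode
\begin{enumerate}
\item A $\Sigma^0_1$ property of points which respects equality defines an
open set \cite[II.5.7]{Si}.
\item Given disjoint closed sets $C_0,C_1$, there is a continuous function
into $[0,1]$ equal to $0$ on $C_0$ and to $1$ on $C_1$ \cite[II.7.3]{Si}.
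\item \WKL\ is equivalent to the Heine-Borel compactness of $[0,1]$, and
implies that of every compact space \cite[IV.1.2, IV.1.5]{Si}.
\item \ACA\ is equivalent to the existence of the range of every injection
$\N\to\N$ \cite[III.1.3]{Si}.
\end{enumerate}
\end{theorem}

\section{The gauge of a covering}\label{gauge}

Given an open covering, list all the balls occurring in the codes of its
members. A Lebesgue number or a finite subcovering for this list gives one
for the original covering. So when looking for either we may, and do,
assume that the covering consists of balls $U_n=B(p_n,r_n)$ with
$p_n\in A$ and $r_n\in\Q^+$.

\begin{definition}[\RCA]
The \emph{gauge} of the covering $\langle U_n:n\in\N\rangle$ is
\[
g(x)=\sup_n u_n(x),\qquad\text{where}\quad
u_n(x)=\max\bigl(0,\min(2^{-n},\,r_n-d(x,p_n))\bigr).
\]
\end{definition}

Since $0\le u_n\le2^{-n}$, the finite maximum $\max_{n\le k}u_n(x)$
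approximates the supremum to within $2^{-k}$. Hence $g(x)$ exists in \RCA\
and is computed uniformly from $x$. In particular, strict inequalities
involving $g$ are $\Sigma^0_1$.

\begin{lemma}[\RCA]\label{g}
For all $x,y\in\A$ and $n,k\in\N$:
\begin{enumerate}
\item $u_n(x)>0$ if and only if $x\in U_n$; hence $g(x)>0$.
\item $|u_n(x)-u_n(y)|\le d(x,y)$; hence $|g(x)-g(y)|\le d(x,y)$.
\item $g(x)>2^{-k}$ if and only if $d(x,p_m)<r_m-2^{-k}$ for some $m<k$.
For such an $m$ we have $B(x,2^{-k})\subseteq U_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the definition, together with the fact that the $U_n$ cover.
Part (2) is the triangle inequality, since truncation does not increase
distances. For (3), note that $u_m(x)>2^{-k}$ exactly when both $2^{-m}$
and $r_m-d(x,p_m)$ exceed $2^{-k}$.
\end{proof}

\section{Atsuji and Lebesgue}\label{atsleb}

The space $c_0$ is coded by the finitely supported sequences of rationals,
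with the distance given by the maximum norm.

\begin{theorem}[\RCA]\label{AL}
Every Atsuji space is Lebesgue.
\end{theorem}

\begin{proof}
Given a covering $\langle U_n\rangle$ of the Atsuji space $\A$, define
$G:\A\to c_0$ by
\[
G(x)=\Bigl\langle\frac{u_n(x)}{g(x)}:n\in\N\Bigr\rangle .
\]
We check below that $G$ is continuous. It is therefore uniformly
continuous, so there is $\delta>0$ such that $d(x,y)<\delta$ implies
$\|G(x)-G(y)\|<\frac12$. Fix $x$. Since $\|G(x)\|=1$, some coordinate
$G(x)_n$ exceeds $\frac12$. Then every $y\in B(x,\delta)$ has $G(y)_n>0$,
that is, $y\in U_n$. Thus $\delta$ is a Lebesgue number.

It remains to give a code for $G$. The point $G(x)$ is computed uniformly
from $x$, because its $n$th coordinate is at most $2^{-n}/g(x)$. From
\[
g(x)\bigl(G(x)_n-G(y)_n\bigr)
=\bigl(u_n(x)-u_n(y)\bigr)+G(y)_n\bigl(g(y)-g(x)\bigr)
\]
and lemma \ref{g}(2) we get $\|G(x)-G(y)\|\le 2d(x,y)/g(x)$. Let
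$(a,r)\Phi(b,s)$ be the $\Sigma^0_1$ relation
\[
\exists e\in A\quad \|G(e)-b\|+\frac{2\,(d(e,a)+r)}{g(e)}<s .
\]
By the estimate, $(a,r)\Phi(b,s)$ and $d(x,a)<r$ imply $\|G(x)-b\|<s$.
Taking $x=a$ gives (C1), while (C2) and (C3) follow from the triangle
inequality. For (C4) we may assume $q\le1$. Choose a positive rational
$r<q\,g(x)/16$ and $a\in A$ with $d(x,a)<r$, so that $g(a)>g(x)/2$, and
choose $b$ with $\|G(a)-b\|<q/4$. Then $e=a$ witnesses $(a,r)\Phi(b,q/2)$.
Hence $\Phi$ codes $G$.
\end{proof}

The converse has the usual proof, as in \cite[Theorem 6.1]{GM}. It
completes theorem \ref{main}(a).

\begin{theorem}[\RCA]\label{LA}
Every Lebesgue space is Atsuji.
\end{theorem}

\begin{proof}
Let $\Phi$ code $f$ and let $\varepsilon>0$. Enumerate the balls $B(a,r)$
such that $(a,r)\Phi(b,s)$ for some $b$ and some $s<\varepsilon/2$. By (C4)
they form a covering; let $\delta$ be a Lebesgue number for it. If
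$d(x,y)<\delta$, then $x$ and $y$ lie in one such ball, so
$d(f(x),f(y))\le2s<\varepsilon$.
\end{proof}

\section{Heine-Borel compact and Atsuji}\label{HB}

\begin{lemma}[\RCA]\label{HL}
Every Heine-Borel compact space is Lebesgue.
\end{lemma}

\begin{proof}
Let $g$ be the gauge of a covering. By lemma \ref{g} the sets
$\{x:g(x)>2^{-k}\}$ form an increasing open covering, so one of them is the
whole space. For that $k$, lemma \ref{g}(3) shows that $2^{-k}$ is a
Lebesgue number.
\end{proof}

The next lemma yields the converse for perfect spaces, and also shows that
the target $c_0$ can be replaced by $[0,1]$. Separating two nearby
sequences by Urysohn's lemma is the classical method, and is the last step
of the proof in \cite{GM}. Here the gauge makes the two sequences closed
sets already in \RCA.

\begin{lemma}[\RCA]\label{isol}
Suppose that every continuous $f:\A\to[0,1]$ is uniformly continuous, and
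let $g$ be the gauge of a covering of $\A$. There is $k$ such that
$B(x,2^{-k})=\{x\}$ whenever $g(x)\le2^{-k}$.
\end{lemma}

\begin{proof}
Suppose not. For each $k$, the failure at $k+1$ and lemma \ref{g} give
points $a,b$ and a number $l$ with
\[
0<d(a,b)<2^{-k},\qquad 2^{-l}<g(a),\,g(b)<2^{-k}.
\]
The inequalities are strict, so we may take $a,b\in A$. They are
$\Sigma^0_1$, so some function assigns such a triple $(a,b,l)$ to each $k$.
Put $k_0=0$ and let $(a_i,b_i,k_{i+1})$ be the triple assigned to $k_i$.
The $k_i$ increase strictly, and $g(a_i)$ and $g(b_i)$ lie in the interval
$(2^{-k_{i+1}},2^{-k_i})$. These intervals are disjoint and $a_i\neq b_i$,
so $C_0=\{a_i:i\in\N\}$ and $C_1=\{b_i:i\in\N\}$ are disjoint. Moreover
\[
x\notin C_0\iff
\exists j\,\bigl(g(x)>2^{-k_j}\wedge\forall i<j\ d(x,a_i)>0\bigr),
\]
because $g(x)>0$ and $g(a_i)<2^{-k_j}$ for $i\ge j$. By theorem
\ref{facts}(1), $C_0$ is closed, and likewise $C_1$. Theorem \ref{facts}(2)
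now gives a continuous $f:\A\to[0,1]$ with $f(a_i)=0$ and $f(b_i)=1$. As
$d(a_i,b_i)<2^{-i}$, this $f$ is not uniformly continuous.
\end{proof}

\begin{theorem}[\RCA]\label{all}
For any space $\A$ the first three conditions below are equivalent. If $\A$
is perfect, all four are.
\begin{enumerate}
\item $\A$ is Lebesgue.
\item $\A$ is Atsuji.
\item Every continuous $f:\A\to[0,1]$ is uniformly continuous.
\item $\A$ is Heine-Borel compact.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{HL} and theorem \ref{LA} give $(4)\Rightarrow(1)\Rightarrow(2)$,
and $(2)\Rightarrow(3)$ is trivial. Assume (3), fix a covering
$\langle U_n\rangle$, and take $k$ from lemma \ref{isol}. By lemma
\ref{g}(3), each ball $B(x,2^{-k})$ either lies in some $U_m$ with $m<k$ or
equals $\{x\}$. In both cases it lies in a member of the covering, so (1)
holds. If $\A$ is perfect the second case never occurs, so
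$\langle U_m:m<k\rangle$ covers $\A$ and (4) holds.
\end{proof}

\section{Compact, Lebesgue and Atsuji}\label{comp}

We can now prove parts (b) and (c) of theorem \ref{main}.

\begin{theorem}[\RCA]
These statements are equivalent:
\begin{enumerate}
\item \WKL.
\item Every compact space is Lebesgue.
\item $[0,1]$ is Lebesgue.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{facts}(3) and lemma \ref{HL} give $(1)\Rightarrow(2)$, and
$(2)\Rightarrow(3)$ holds because $[0,1]$ is compact. As $[0,1]$ is perfect,
theorems \ref{all} and \ref{facts}(3) give $(3)\Rightarrow(1)$.
\end{proof}

The coding idea in the last reversal is due to Brown \cite{Br}. It was
adapted to a perfect subset of the plane in \cite[Theorem 3.6]{GM}; we use
a subset of the line.

\begin{theorem}[\WKL]
These statements are equivalent:
\begin{enumerate}
\item \ACA.
\item Every perfect Lebesgue space is compact.
\item Every perfect Atsuji space is compact.
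\item Every perfect Heine-Borel compact space is compact.
\end{enumerate}
\end{theorem}

\begin{proof}
By theorem \ref{all}, statements (2), (3) and (4) concern the same spaces.

$(1)\Rightarrow(4)$. For each $k$, finitely many of the balls
$B(a,2^{-k-1})$ with $a\in A$ cover $\A$. So there is a finite
$E\subseteq A$ with $\forall a\in A\,\exists e\in E\ d(a,e)<2^{-k-1}$. This
condition is arithmetical, so in \ACA\ we can form the sequence whose $k$th
term $E_k$ is the least such $E$. Every point is at distance less than
$2^{-k}$ from an element of $E_k$.

$(4)\Rightarrow(1)$. Let $f:\N\to\N$ be an injection and put
$I_n=[4^{-n}/2,\,4^{-n}]$. Let $A$ consist of the pairs $(k,q)$ with $q$ a
rational in $[-1,0]\cup I_{f(k)}$, and set $d((k,q),(k',q'))=|q-q'|$. The
$I_n$ are separated by gaps and accumulate only at $0$. So the points of
$\A$ are identified with the reals in
\[
[-1,0]\cup\bigcup_k I_{f(k)},
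\]
and $\A$ is perfect.

To see that $\A$ is Heine-Borel compact, consider a covering by balls,
viewed as open rational intervals of $\R$. One of them contains
$[0,4^{-m}]$ for some $m$. By bounded $\Sigma^0_1$ comprehension the set
$E=\{n<m:\exists k\ f(k)=n\}$ exists. Hence
$Y=[-1,4^{-m}]\cup\bigcup_{n\in E}I_n$ is a finite union of closed rational
intervals. It contains $\A$ and is covered by the given intervals. Adding
the open set $\R\setminus Y$ produces a covering of $[-1,1]$. By theorem
\ref{facts}(3), finitely many of the given intervals cover $Y$, and
therefore $\A$.

By (4), some $\langle\langle x_{k,j}:j<i_k\rangle:k\in\N\rangle$ witnesses
that $\A$ is compact. We claim that
\[
\exists k\ f(k)=n\iff\exists j<i_{2n+2}\ \ x_{2n+2,j}\in I_n .
\]
If $n$ is a value of $f$, then the midpoint of $I_n$ belongs to $\A$, and
any point at distance less than $2^{-2n-2}$ from it lies in $I_n$. If $n$
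is not a value of $f$, then $\A$ misses $I_n$. This proves the claim. Its
left side is $\Sigma^0_1$ and its right side is $\Pi^0_1$, so the range of
$f$ exists by $\Delta^0_1$ comprehension. Theorem \ref{facts}(4) gives \ACA.
\end{proof}

\end{document}
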